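\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Privately Answering Counting Queries with a Sorted-Norm Mechanism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof that a vector $d$ of $k$ counting queries can be released with $(\epsilon,\delta)$-differential privacy, for $\epsilon\le 1$ and $e^{-k}\le\delta\le 1/2$, so that the output $\tilde d$ always satisfies
$$\norm{\tilde d-d}_\infty\le \frac{46\sqrt{k\log(1/\delta)}}{\epsilon}.$$
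This implies the main theorem of Ganesh and Zhao, whose bound is larger by a factor of order $\sqrt{\log\log\log k}$. The improved rate is known, and our contribution is a simpler mechanism and proof. The noise has density proportional to $e^{-N(x)}$, where $N(x)$ is a weighted sum of the sorted absolute values of the entries of $x$. Its largest entry is exactly a sum of independent exponentials, which gives accuracy. The derivative of $N$ in any direction is a sum of independent random signs with bounded coefficients, which gives privacy.
\end{abstract}

\section{Introduction}

Suppose we must publish the answers to $k$ \textit{counting queries}, each of which changes by at most $1$ when one person's data changes. We identify the database with its vector of true answers $d\in\R^k$. A mechanism $\mathcal M$ is \textit{$(\epsilon,\delta)$-differentially private} \cite{DMNS06,DKMMN06} if, whenever $\norm{d-d'}_\infty\le1$ and $S\subseteq\R^k$ is measurable,
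$$\Pr[\mathcal M(d)\in S]\le e^\epsilon\Pr[\mathcal M(d')\in S]+\delta.$$
The aim is to keep the $\ell_\infty$-error $\norm{\tilde d-d}_\infty$ of the output $\tilde d$ small.

The natural scale for this error is $E=\sqrt{k\log(1/\delta)}/\epsilon$. Gaussian noise has size $O(E)$ in a typical entry, but its largest entry is bigger by a factor of order $\sqrt{\log k}$. That factor was removed in several steps:
\begin{itemize}
\item Steinke and Ullman \cite{SU16} obtained $O(E\sqrt{\log\log k})$ by repairing the worst entries with the sparse vector mechanism. They also proved a lower bound of $\Omega(E)$ for $\delta$ between $2^{-O(k)}$ and an inverse polynomial in $k$.
\item Ganesh and Zhao \cite{GZ20} obtained $O(E\sqrt{\log\log\log k})$ by applying the same repair to Generalized Gaussian noise.
\item Dagan and Kur \cite{DK20} obtained $O(E)$ with probability one, using independent bounded noise. They need $\delta\ge\exp(-k/(\log^2k\,(\log\log k)^4))$, so they do not cover the whole range of \cite{GZ20}. Their proof uses a second-order expansion of the privacy loss and concentration for heavy-tailed sums.
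\item Ghazi, Kumar and Manurangsi \cite{GKM21} obtained expected error $O(E)$ for all $\delta\le1/2$. They run a permuted sparse vector mechanism in many stages and track the number of inaccurate entries through the stages.
\item Cohen, Lyu, Nelson, Sarl\'os and Stemmer \cite{CLNSS23} obtained $O(E+\log(1/\delta)/\epsilon)$ with probability one for all $\delta<1/2$, by adding private selection on top of a mechanism with error $O(E)$.
\end{itemize}
Here we reach the last of these bounds directly, with one explicit noise distribution.

\subsection{Our Results and Techniques}

\begin{theorem}\label{thm:main}
For all $k\ge1$, $\epsilon\in(0,1]$ and $\delta\in(0,1/2]$, there is an $(\epsilon,\delta)$-differentially private mechanism whose output satisfies, for every $d\in\R^k$ and with probability one,
$$\norm{\tilde d-d}_\infty\le\frac{30\sqrt{k\log(1/\delta)}+16\log(1/\delta)}{\epsilon}.$$
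\end{theorem}

The main theorem of Ganesh and Zhao \cite[Theorem 2]{GZ20} is an immediate consequence.

\begin{theorem}\label{thm:gz}
Let $k\ge16$, $\epsilon\le O(1)$ and $\delta\in[2^{-O(k/\log\log\log k)},1/k]$. There is an $(\epsilon,\delta)$-differentially private mechanism such that, for a sufficiently large constant $c$ and all $t\ge\min\{1,(\log\log\log k)^{-1/2}\}$,
$$\Pr\left[\norm{\tilde d-d}_\infty\ge\frac{ct\sqrt{k\log\log\log k\,\log(1/\delta)}}{\epsilon}\right]\le e^{-\log^tk}.$$
Its expected $\ell_\infty$-error is $O\big(\sqrt{k\log\log\log k\,\log(1/\delta)}/\epsilon\big)$.
\end{theorem}

The range printed in \cite{GZ20} is $t\in[0,O(\log k/\log\log k)]$. We need no upper limit on $t$. Some lower limit is implicit there, since at $t=0$ the inequality reads $1\le1/e$. Ours lets the threshold go all the way down to $O(E)$, the order of the lower bound. If $c$ may depend on $t$, our proof covers every $t>0$.

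The idea is to draw noise with density proportional to $\exp(-\sum_jw_jx^*_j)$, where $x_1^*\ge\dots\ge x_k^*$ are the sorted absolute values of the entries of $x$. Two observations drive the analysis.
\begin{itemize}
\item \textit{Privacy is governed by $\sum_jw_j^2$.} The gradient of the exponent is always a signed permutation of $w$, and the signs are independent and uniform.
\item \textit{The expected error is exactly $\sum_j1/(w_1+\dots+w_j)$.} The gaps $x_j^*-x_{j+1}^*$ are independent exponentials, and they add up to $\norm{x}_\infty$.
\end{itemize}
Equal weights give Laplace noise. The second sum is then harmonic, which costs a factor $\log k$. With $w_j=bj^{-1/3}$, both sums are controlled by $\sum_{j\le k}j^{-2/3}=O(k^{1/3})$. Privacy permits $b\approx\epsilon/(k^{1/6}\sqrt{\log(1/\delta)})$, and the error is $O(k^{1/3}/b)=O(E)$.

Section~\ref{sec:mech} proves these two observations. It also adds $\epsilon/2$ to $w_1$, which makes large noise so rare that Section~\ref{sec:trunc} can discard it. The proof uses no sparse vector mechanism, no composition theorem and no union bound over the entries. Unlike \cite{DK20}, we use dependent noise and treat only queries fixed in advance. The sources of the ingredients are given in the Acknowledgements.

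\subsection{Preliminaries}

Logarithms are natural and $u_+=\max\{u,0\}$. Until the end of Section~\ref{sec:trunc}, fix $k,\epsilon,\delta$ as in Theorem~\ref{thm:main} and put
$$L=\log(1/\delta),\qquad b=\frac{\epsilon}{5k^{1/6}\sqrt L}.$$

\begin{definition}
The \textbf{sorted-norm noise} is the random vector $X\in\R^k$ with density $f(x)\propto e^{-N(x)}$, where
$$N(x)=\frac\epsilon2\norm{x}_\infty+b\sum_{j=1}^kj^{-1/3}x_j^*.$$
\end{definition}

The function $N$ is continuous and $e^{-N}$ is integrable. Permuting the entries of $x$ or changing their signs does not change $N(x)$. Let $H$ be the union of the hyperplanes $\{x_i=0\}$ and $\{x_i=\pm x_j\}$, $i\ne j$. This is a null set, and $N$ is linear on each connected component of its complement. We will twice use the estimate
\begin{equation}\label{eq:sum}
\sum_{j=1}^kj^{-2/3}\le\int_0^ku^{-2/3}\,du=3k^{1/3}.
\end{equation}

\section{The Sorted-Norm Mechanism}\label{sec:mech}

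This section studies the mechanism that outputs $d+X$.

\subsection{Privacy Guarantees}

We move from one database to its neighbor along a straight line, so that only the first derivative of $N$ is needed.

\begin{lemma}\label{lem:shift}
For every $v\in\R^k$ and every measurable $S\subseteq\R^k$,
$$\Pr[X+v\in S]\le e^\epsilon\Pr[X\in S]+e^\epsilon\,\ex\big[(\ip{\nabla N(X)}{v}-\epsilon)_+\big].$$
\end{lemma}

\begin{proof}
Let $h(x)=f(x)(\ip{\nabla N(x)}{v}-\epsilon)_+$ off $H$, and let $h=0$ on $H$. Fix $y\notin H$. Then $y-sv\in H$ for only finitely many $s$, so $g(s)=e^{\epsilon(1-s)}f(y-sv)$ is continuous and piecewise smooth on $[0,1]$, with
$$g'(s)=e^{\epsilon(1-s)}f(y-sv)\big(\ip{\nabla N(y-sv)}{v}-\epsilon\big)\le e^\epsilon h(y-sv).$$
Hence
$$f(y-v)-e^\epsilon f(y)=g(1)-g(0)\le e^\epsilon\int_0^1h(y-sv)\,ds.$$
Integrate over $y\in S$. Since $h\ge0$, we may exchange the two integrals, and $\int_Sh(y-sv)\,dy\le\int_{\R^k}h$ for each $s$. The last integral is the expectation in the statement.
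\end{proof}

\begin{lemma}\label{lem:privacy}
The mechanism $d\mapsto d+X$ is $(\epsilon,\delta/2)$-differentially private.
\end{lemma}

\begin{proof}
Let $v=d-d'\in[-1,1]^k$. By Lemma~\ref{lem:shift}, applied to $S-d'$, it is enough to bound the last term of that lemma by $\delta/2$. Let $r_i$ be the rank of $|X_i|$ in decreasing order. The term $\frac\epsilon2\norm{x}_\infty$ contributes at most $\epsilon/2$ to the derivative of $N$ along $v$, so almost surely
$$\ip{\nabla N(X)}{v}\le\frac\epsilon2+Z,\qquad\text{where }Z=b\sum_{i=1}^k\operatorname{sign}(X_i)\,v_i\,r_i^{-1/3}.$$
Condition on $|X_1|,\dots,|X_k|$. This fixes the ranks, while the signs remain independent and uniform. By \eqref{eq:sum}, the squares of their coefficients in $Z$ sum to at most $3b^2k^{1/3}\le\epsilon^2/(8L)$. Take $\lambda=4L/\epsilon$. Since $\cosh u\le e^{u^2/2}$,
$$\ex[e^{\lambda Z}]\le\exp\left(\frac{\lambda^2\epsilon^2}{16L}\right)=e^L.$$
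Finally, $u_+\le e^{\lambda u-1}/\lambda$ for all real $u$. Using $\epsilon\le1$ and $L\ge\log2$, we get
$$e^\epsilon\,\ex\big[(Z-\epsilon/2)_+\big]\le\frac{e^{\epsilon-1}}{\lambda}\,e^{L-2L}\le\frac{\delta}{4L}\le\frac\delta2.\qedhere$$
\end{proof}

\subsection{Error Guarantees}

The distribution of the error can be written down exactly. Let
$$W_j=\frac\epsilon2+b\sum_{i=1}^ji^{-1/3},\qquad\text{so that}\qquad W_j\ge\max\{\epsilon/2,\ bj^{2/3}\}.$$

\begin{lemma}\label{lem:gaps}
The gaps $G_j=X_j^*-X_{j+1}^*$, where $X^*_{k+1}=0$, are independent exponential random variables with rates $W_1,\dots,W_k$. Their sum is $\norm{X}_\infty$.
\end{lemma}

\begin{proof}
By symmetry, $X^*$ has density proportional to $e^{-N(y)}$ on the cone $y_1>\dots>y_k>0$. The linear substitution $y_i=g_i+\dots+g_k$ maps $(0,\infty)^k$ bijectively onto this cone and turns $N(y)$ into $\sum_jW_jg_j$. So the gaps have joint density proportional to $\prod_je^{-W_jg_j}$ on $(0,\infty)^k$. Their sum telescopes to $X_1^*$.
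\end{proof}

The lemma also samples $X$ in $O(k)$ operations: draw the gaps, form their suffix sums, and apply a uniformly random permutation and uniformly random signs.

\begin{lemma}\label{lem:error}
Let $m=15\sqrt{kL}/\epsilon$. Then $\ex\norm{X}_\infty\le m$, and $\Pr[\norm{X}_\infty>2m+s]\le e^{-\epsilon s/4}$ for all $s\ge0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gaps} and \eqref{eq:sum},
$$\ex\norm{X}_\infty=\sum_{j=1}^k\frac1{W_j}\le\frac{3k^{1/3}}{b}=m.$$
Each $\epsilon/(4W_j)$ is at most $1/2$, and $(1-u)^{-1}\le e^{2u}$ on $[0,1/2]$. Therefore
$$\ex\big[e^{\epsilon\norm{X}_\infty/4}\big]=\prod_{j=1}^k\left(1-\frac{\epsilon}{4W_j}\right)^{-1}\le\exp\left(\frac\epsilon2\sum_{j=1}^k\frac1{W_j}\right)\le e^{\epsilon m/2},$$
and Markov's inequality gives the tail bound.
\end{proof}

Lemmas~\ref{lem:privacy} and~\ref{lem:error} already give expected error at most $15E$.

\section{Truncating the Noise}\label{sec:trunc}

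To make the error bound hold always, we reject large noise and charge the rejection to $\delta$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $R=2m+16L/\epsilon$, which is the bound in the theorem. Draw independent copies of $X$ until one has $\ell_\infty$-norm at most $R$, call it $\tilde X$, and output $d+\tilde X$. The error is at most $R$ by construction.

By Lemma~\ref{lem:error}, the first copy is rejected with probability at most $e^{-4L}=\delta^4\le\delta/8$. So replacing $X$ by $\tilde X$ changes the probability of any event by at most $\delta/8$. For $\norm{d-d'}_\infty\le1$, Lemma~\ref{lem:privacy} now gives
$$\Pr[d+\tilde X\in S]\le e^\epsilon\left(\Pr[d'+\tilde X\in S]+\frac\delta8\right)+\frac\delta2+\frac\delta8\le e^\epsilon\Pr[d'+\tilde X\in S]+\delta,$$
because $e^\epsilon\le3$.
\end{proof}

Theorem~\ref{thm:gz} follows by comparing parameters, which we do in Appendix~\ref{sec:deferred}.

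\section*{Acknowledgements}

The ingredients of this proof come from earlier work. Noise with density proportional to $e^{-\text{norm}}$ is the $K$-norm mechanism of Hardt and Talwar \cite{HT10}. The $\ell_\infty$ term of $N$, taken alone, is the pure-privacy mechanism of \cite{SU16}. Weighted sums of sorted absolute values are the classical Lorentz norms, known in statistics as sorted $\ell_1$ norms \cite{BBSSC15}. Sepehri \cite{Sep16} studied the corresponding density as a Bayesian prior, and his normalizing constant is the integral behind Lemma~\ref{lem:gaps}. For equal weights, that lemma is R\'enyi's representation of exponential order statistics \cite{Ren53}.

Differentiating along a shift, as in Lemma~\ref{lem:shift}, is the method used for shift Harnack inequalities by Wang \cite{Wan14} and for randomized smoothing by Yang et al.\ \cite{YDHSRL20}. Cancellation among the signs of the noise is central to the privacy proof of \cite{GZ20}, which builds on a sketch by Kunal Talwar, and to that of \cite{DK20}. Charging a rare large error to $\delta$ appears in \cite{GZ20,CLNSS23}. What is new here, to our knowledge, is the use of a sorted norm with polynomially decaying weights for this problem, and the short proof that results.

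\appendix
\section{Deferred Proofs}\label{sec:deferred}

\begin{proof}[Proof of Theorem~\ref{thm:gz}]
For $k\ge16$ we have $\sqrt{\log\log\log k}\ge1/10$. So the hypotheses give a constant $A\ge1$ with $\epsilon\le A$ and $\log(1/\delta)\le Ak$. Apply Theorem~\ref{thm:main} with privacy parameter $\min\{\epsilon,1\}\ge\epsilon/A$. The resulting mechanism is $(\epsilon,\delta)$-differentially private, and with probability one
$$\norm{\tilde d-d}_\infty\le c_0\,\frac{\sqrt{k\log(1/\delta)}}{\epsilon},\qquad c_0=A\big(30+16\sqrt A\big).$$
This gives the bound on the expectation. The event in the tail bound has probability zero whenever $ct\sqrt{\log\log\log k}>c_0$. The choice $c=11c_0$ ensures this for all $t\ge\min\{1,(\log\log\log k)^{-1/2}\}$, and the choice $c=11c_0/t$ ensures it for any given $t>0$.
\end{proof}

\end{document}
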